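\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mbX}{\mathcal X}
\newcommand{\mbY}{\mathcal Y}
\newcommand{\E}{\mathbb E}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bK}{\boldsymbol{K}}
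\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}

\title{An Upper Bound Below $1.45$ for Lindstr\"om's Unique-Sum Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two nonempty sets $\mbX,\mbY\subseteq\{0,1\}^n$ form a \emph{unique-sum pair} if the arithmetic sums $\bx+\by$ with $\bx\in\mbX$ and $\by\in\mbY$ are all distinct. Write $M(n)$ for the largest possible value of $|\mbX||\mbY|$. Lindstr\"om's upper bound $3/2$ on $\lim_{n\to\infty}\frac1n\log_2M(n)$ was recently lowered to $1.4884$ by Zhang and then to $1.4801$ by Yu. In this paper, we prove that
$$
\frac1n\log_2M(n)<1.45\qquad\text{for every } n\geq1.
$$
The proof rests on a \emph{smoothing approach}. We apply noise to the indicator functions of $\mbX$ and $\mbY$, with an optimally chosen amount in each coordinate, and show that the unique-sum property forces a definite gain in the R\'enyi entropies of the smoothed functions. This gain is then compared with a correlation inequality of Blaschke--Santal\'o type on the discrete cube.
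\end{abstract}

\section{Problem Formulation and Main Result}

A pair $(\mbX,\mbY)$ of nonempty subsets of $\{0,1\}^n$ is an \emph{$n$-dimensional unique-sum pair} if no two elements $(\bx,\by)$ of $\mbX\times\mbY$ have the same sum $\bx+\by\in\{0,1,2\}^n$. We denote by $M(n)$ the maximum of $|\mbX||\mbY|$ over such pairs, and by
\begin{align*}
R\triangleq\lim_{n\to\infty}\frac1n\log M(n)
\end{align*}
the \emph{optimal rate}. Here ``$\log$'' has base $2$, while ``$\ln$'' is the natural logarithm. Lindstr\"om~\cite{Lindstrom1969} proved that the limit exists and lies between $\frac12\log6$ and $\frac32$.

In information theory, unique-sum pairs are known as uniquely decodable code pairs, and $R$ is the zero-error sum capacity of the two-user binary adder channel. For a long time, better converses were available only when one of the two sets is very large~\cite{UrbankeLi1998,OrdentlichShayevitz2016,AustrinEtAl2018,YuAnantharamChen2024}. Zhang~\cite{Zhang2026} was the first to show that $R<3/2$. His coordinate projection approach gives an upper bound of approximately $1.4884$. Yu~\cite{Yu2026} iterated the projection step, and also refined the constructions of~\cite{MattasOstergard2005,BaloghEtAl2025}, to obtain
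\begin{align}
1.31863<R<1.48007.\label{eq:known}
\end{align}

In this paper, we lower the upper bound to below $1.45$ by a different method. To state the result, we need some notation. Let
\begin{align*}
\eta(m)\triangleq-\frac{1+m}2\ln\frac{1+m}2-\frac{1-m}2\ln\frac{1-m}2
\end{align*}
be the entropy, in nats, of a $\pm1$-valued random variable with mean $m$, and put
\begin{align*}
\Delta(\theta,\theta')\triangleq\frac12\Big[\eta(\tanh\theta)+\eta(\tanh\theta')-\eta(\tanh\theta\tanh\theta')\Big],
\qquad
\delta(\theta)\triangleq\Delta(\theta,\theta).
\end{align*}
Throughout, we fix the constants $t\triangleq\frac59$ and $p\triangleq\frac34\ln\frac{11}8$, together with
\begin{align}
C_1&\triangleq\frac23\ln2+\max_{0\leq w<1}\Big\{\frac13\ln(1+3t^2w)-\ln(1-t^2w)+\frac12\ln(1-w)\Big\},\label{eq:C1}\\
C_2&\triangleq\ln\frac{48}{19}-\frac3{16}\ln\frac{95}{81}.\nonumber
\end{align}
For $3/4\leq\alpha<1$, define
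\begin{align}
\varphi_\alpha(\theta)\triangleq\frac{\cosh\big((2/\alpha-1)\theta\big)}{\cosh\theta},
\qquad
\Lambda(\alpha)\triangleq\frac p\alpha+\ln2\cdot\max\Big\{0,~\frac{4\alpha-3}{8\alpha}-\frac{16(1-\alpha)}{16-7\alpha}\Big\}.\label{eq:phi}
\end{align}
On $[0,\infty)$, the function $\varphi_\alpha$ increases strictly from $1$ to $\infty$. We let $\vartheta(\alpha)$ be the unique positive solution $\theta$ of $\ln\varphi_\alpha(\theta)=\Lambda(\alpha)$.

\begin{theorem}\label{thm:main}
For every positive integer $n$,
\begin{align*}
\frac1n\log M(n)\leq R^*\triangleq\frac1{\ln2}\bigg[\frac34(C_1+C_2)-\int_{3/4}^1\delta\big(\vartheta(\alpha)\big)\,d\alpha\bigg].
\end{align*}
Moreover, $R^*<1.45$. In particular, the optimal rate satisfies $R<1.45$.
\end{theorem}

Numerically, $R^*\approx1.4499$. The inequality $R^*<1.45$ is proved in Section~\ref{sec:main} from two convexity statements and a short table of values of elementary functions. The theorem does not determine $R$, and we do not expect $R^*$ to be its value.

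The proof has two parts. In Section~\ref{sec:correlation}, we bound the correlation of two nonnegative functions on the cube from below by their $\ell^{3/4}$ quasi-norms. For a unique-sum pair, the same correlation is bounded from above by the counting argument of van Tilborg~\cite{vanTilborg1978}. Playing this count against an isoperimetric inequality is the strategy of~\cite{UrbankeLi1998,AustrinEtAl2018}. Our lower bound uses a coupling that reads two words in opposite orders. This coupling was introduced by Demin for recovering pairs; see the account of Sha~\cite[Lemma~4.1]{Sha2026}. In the Gaussian setting, its counterpart is the time-reversal coupling of Courtade, Fathi and Mikulincer~\cite{CFM2024}, and the counterpart of our lower bound is the reverse hypercontractive inequality of Nakamura and Tsuji~\cite{NakamuraTsuji2024}.

Section~\ref{sec:smoothing} contains the main new step. Informally, the two sets of a unique-sum pair cannot both be insensitive to the flip of a coordinate, since simultaneous flips would then produce equal sums. Hence a small amount of noise enlarges the pair considerably, at little cost in van Tilborg's count. To quantify this, we vary the exponent of a quasi-norm together with the noise, in the spirit of Gross~\cite{Gross1975}. We control the derivative by bounding a conditional entropy from below by an erasure entropy~\cite{VerduWeissman2008}, a step that resembles Courtade's reverse entropy power inequality~\cite{Courtade2016}. The two parts are combined in Section~\ref{sec:main}.

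\section{A Correlation Inequality on the Cube}\label{sec:correlation}

From now on, we work on $\Omega\triangleq\{-1,1\}^n$ and measure entropy in nats. For $f,g:\Omega\to[0,\infty)$, let
\begin{align*}
\|f\|_\alpha\triangleq\Big(\sum_{\bx\in\Omega}f(\bx)^\alpha\Big)^{1/\alpha},
\qquad
Z_\pm(f,g)\triangleq\sum_{\bx,\by\in\Omega}f(\bx)g(\by)\prod_{i=1}^n(1\pm t\,x_iy_i).
\end{align*}

\begin{proposition}\label{prop:correlation}
For all $f,g:\Omega\to[0,\infty)$,
\begin{align*}
\|f\|_{3/4}\,\|g\|_{3/4}\leq e^{nC_1}\sqrt{Z_+(f,g)\,Z_-(f,g)}.
\end{align*}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:correlation}}

We need two lemmas. The first is the coupling mentioned above, and we include its short proof.

\begin{lemma}[Demin; see {\cite[Lemma~4.1]{Sha2026}}]\label{lem:coupling}
Let $\mu$ and $\nu$ be positive probability distributions on $\Omega$. For all $i$, $\bx_{<i}$ and $\by_{>i}$, let $\pi_i(\cdot,\cdot\,|\,\bx_{<i},\by_{>i})$ be a coupling of the conditional laws $\mu(x_i|\bx_{<i})$ and $\nu(y_i|\by_{>i})$. Then
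\begin{align*}
\pi(\bx,\by)\triangleq\prod_{i=1}^n\pi_i(x_i,y_i\,|\,\bx_{<i},\by_{>i})
\end{align*}
is a coupling of $\mu$ and $\nu$, and its marginal on $(\bx_{\leq i},\by_{\geq i})$ is $\mu(\bx_{<i})\,\nu(\by_{>i})\,\pi_i(x_i,y_i|\bx_{<i},\by_{>i})$.
\end{lemma}

\begin{proof}
Sum over $x_n,x_{n-1},\ldots,x_{i+1}$ in this order. When $x_j$ is reached, it occurs only in the $j$-th factor, which is thereby replaced by $\nu(y_j|\by_{>j})$. Likewise, summing over $y_1,\ldots,y_{i-1}$ in this order replaces each factor with $j<i$ by $\mu(x_j|\bx_{<j})$. This gives the stated marginal. Summing in the same way over all of $\bx$ gives $\nu(\by)$, and summing over all of $\by$ gives $\mu(\bx)$.
\end{proof}

For $m,m'\in(-1,1)$, let $\psi(m,m')$ be the maximum of $\E\ln(1+t\xi\zeta)-I(\xi;\zeta)$ over all pairs of $\pm1$-valued random variables with $\E\xi=m$ and $\E\zeta=m'$.

\begin{lemma}\label{lem:one-letter}
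For all $m,m'\in(-1,1)$,
\begin{align*}
\frac{\psi(m,m')+\psi(m,-m')}2\geq\frac{\eta(m)+\eta(m')}3-C_1.
\end{align*}
\end{lemma}

\begin{proof}
Let $\beta\triangleq\artanh t$, so that $\ln(1+t\xi\zeta)=\beta\xi\zeta-\ln\cosh\beta$. Let $V\triangleq(1-m^2)(1-m'^2)$ and $m_0\triangleq\sqrt{1-V}$. We first reduce to the pair of means $(m_0,0)$.

A joint law with means $m,m'$ and covariance $c$ has entries $P_{\xi\zeta}=\frac14[(1+m\xi)(1+m'\zeta)+c\,\xi\zeta]$. Its mutual information $I(c)$ is strictly convex, vanishes at $c=0$, and satisfies
\begin{align*}
I'(c)=\frac14\ln\frac{P_{++}P_{--}}{P_{+-}P_{-+}}=\frac14\ln\frac{V+2c(mm'+1)+c^2}{V+2c(mm'-1)+c^2}.
\end{align*}
Hence $\max_c\{\beta c-I(c)\}=\int_0^\beta c(b)\,db$, where $c(b)$ is defined by $I'(c(b))=b$. This equation reads $c^2-2(\coth2b-mm')c+V=0$. Since $\coth2b-mm'>1-|mm'|\geq\sqrt V$, and since $c(b)$ is continuous with $c(0)=0$, the relevant root is the smaller one. Therefore
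\begin{align*}
\psi(m,m')=\beta mm'-\ln\cosh\beta+\int_0^\beta\chi(\coth2b-mm')\,db,
\qquad\chi(y)\triangleq y-\sqrt{y^2-V}.
\end{align*}
The function $\chi$ is convex, and the pairs $(m,\pm m')$ and $(m_0,0)$ have the same value of $V$. Thus
\begin{align}
\tfrac12\big[\psi(m,m')+\psi(m,-m')\big]\geq\psi(m_0,0).\label{eq:reduce}
\end{align}

Next, let $\xi$ have mean $m_0$, and let $\Pr(\zeta|\xi)$ be proportional to $e^{(\beta\xi-s)\zeta}$, where $s\in\mathbb R$ is chosen so that $\E\zeta=0$. Then $I(\xi;\zeta)=\beta\,\E\xi\zeta-\E\ln\cosh(\beta\xi-s)$. With $z\triangleq\tanh s$, we obtain
\begin{align*}
\psi(m_0,0)\geq\E\ln\frac{\cosh(\beta\xi-s)}{\cosh\beta}=\frac12\ln\frac{1-t^2z^2}{1-z^2}-m_0\artanh(tz).
\end{align*}
We apply the inequality $m_0y+\eta(m_0)\leq\ln(2\cosh y)$ with $y=3\artanh(tz)$, for which $\cosh y=(1+3t^2z^2)(1-t^2z^2)^{-3/2}$. Taking $w=z^2$ in \eqref{eq:C1}, we find that
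\begin{align}
\psi(m_0,0)\geq\tfrac13\big(\eta(m_0)+\ln2\big)-C_1.\label{eq:m0}
\end{align}

Finally, regard $\ln2-\eta(m)$ as a function of $-\ln(1-m^2)$. It vanishes at $0$, and its derivative is $\theta/\sinh2\theta$ with $\theta=\artanh|m|$, which is decreasing. The function is therefore concave and hence subadditive, which gives $\eta(m_0)+\ln2\geq\eta(m)+\eta(m')$. The lemma now follows from \eqref{eq:reduce} and \eqref{eq:m0}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:correlation}]
By continuity, we may assume that $f$ and $g$ are positive. Let $\bX\sim\mu$ and $\bY\sim\nu$ be independent, where $\mu\propto f^{3/4}$ and $\nu\propto g^{3/4}$. Put $m_i\triangleq\E[X_i|\bX_{<i}]$ and $m_i'\triangleq\E[Y_i|\bY_{>i}]$, so that $H(\bX)=\sum_i\E\eta(m_i)$ and $H(\bY)=\sum_i\E\eta(m_i')$.

Apply Lemma~\ref{lem:coupling} with each $\pi_i$ attaining $\psi(m_i,m_i')$. Under $\pi$, the pair $(m_i,m_i')$ has the same law as under $\mu\times\nu$, and $H(\pi)=\sum_i\E H(\pi_i)$. The Gibbs variational inequality for $\pi$ therefore gives
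\begin{align*}
\ln Z_+(f,g)\geq\E\ln f(\bX)+\E\ln g(\bY)+H(\bX)+H(\bY)+\sum_{i=1}^n\E\psi(m_i,m_i').
\end{align*}
Replacing $g(\by)$ by $g(-\by)$ gives the same bound for $\ln Z_-(f,g)$, with $\psi(m_i,-m_i')$ in the last sum. By Lemma~\ref{lem:one-letter}, the average of the two lower bounds is at least
\begin{align*}
\E\ln f(\bX)+\tfrac43H(\bX)+\E\ln g(\bY)+\tfrac43H(\bY)-nC_1=\ln\|f\|_{3/4}+\ln\|g\|_{3/4}-nC_1,
\end{align*}
as required.
\end{proof}

\section{From a Unique-Sum Pair to a Smoothed Pair}\label{sec:smoothing}

In this section, $(\mbX,\mbY)$ is a fixed $n$-dimensional unique-sum pair. Replacing the symbol $0$ by $-1$, we regard $\mbX$ and $\mbY$ as subsets of $\Omega$. Since $\ba-\bb=\ba'-\bb'$ is equivalent to $\ba+\bb'=\ba'+\bb$,
\begin{align}
(\ba,\bb)\longmapsto\ba+\varepsilon\bb\quad\text{is injective on $\mbX\times\mbY$ for each $\varepsilon\in\{-1,1\}$.}\label{eq:injective}
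\end{align}
We write $\bx^{(i)}$ for $\bx$ with its $i$-th component flipped, and $\bx_{-i}$ for $\bx$ with that component deleted.

\begin{definition}\label{def:smoothed}
For $\br,\bs\in[0,\infty)^n$, the smoothed pair $(f_{\br},g_{\bs})$ is given by
\begin{align*}
f_{\br}(\bx)\triangleq\sum_{\ba\in\mbX}\prod_{i=1}^n\frac{e^{r_i}+a_ix_ie^{-r_i}}2,
\qquad
g_{\bs}(\by)\triangleq\sum_{\bb\in\mbY}\prod_{i=1}^n\frac{e^{s_i}+b_iy_ie^{-s_i}}2.
\end{align*}
\end{definition}

For $\br=\bs=\boldsymbol0$, these are the indicator functions of $\mbX$ and $\mbY$. Each factor in $f_{\br}$ is $\cosh r_i$ or $\sinh r_i$. Hence
\begin{align}
f_{\br}(\bx)=\sum_{(\ba,\bd)}\prod_{i=1}^n\frac{r_i^{d_i}}{d_i!}
\qquad\text{and}\qquad
\frac{\partial f_{\br}(\bx)}{\partial r_i}=f_{\br}(\bx^{(i)}),\label{eq:series}
\end{align}
where the sum is over all $\ba\in\mbX$ and $\bd\in\mathbb Z_{\geq0}^n$ with $(-1)^{d_i}a_i=x_i$ for every $i$. We think of $d_i$ as the number of times that coordinate $i$ has been flipped.

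The following lemma is van Tilborg's count~\cite{vanTilborg1978}, written for the smoothed pair.

\begin{lemma}\label{lem:count}
For all $\br,\bs\in[0,\infty)^n$,
\begin{align*}
\ln Z_\pm(f_{\br},g_{\bs})\leq\sum_{i=1}^n\ln\big(3e^{r_i+s_i}-te^{-r_i-s_i}\big)\leq nC_2+\frac{11}8\sum_{i=1}^n(r_i+s_i).
\end{align*}
\end{lemma}

\begin{proof}
Let $\sigma_i\triangleq r_i+s_i$. Summing over $\bx$ and $\by$ first, we get
\begin{align*}
Z_\pm(f_{\br},g_{\bs})=\sum_{(\ba,\bb)\in\mbX\times\mbY}\prod_{i=1}^n\big(e^{\sigma_i}\pm t\,a_ib_ie^{-\sigma_i}\big).
\end{align*}
The $i$-th factor equals $e^{\sigma_i}+te^{-\sigma_i}$ if $a_i\mp b_i=0$, and it equals $e^{\sigma_i}-te^{-\sigma_i}>0$ otherwise. By \eqref{eq:injective}, each vector in $\{-2,0,2\}^n$ occurs at most once as $\ba\mp\bb$, which gives the first inequality. For the second, the concave function $\ln(3-te^{-2\sigma})-\frac38\sigma$ is maximized when $te^{-2\sigma}=9/19$, and its maximum is $C_2$.
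\end{proof}

\begin{remark}
For $\br=\bs=\boldsymbol0$, Proposition~\ref{prop:correlation} and the first inequality of Lemma~\ref{lem:count} give $\ln M(n)\leq\frac34n\big(C_1+\ln\frac{22}9\big)$. With the value of $C_1$ computed in Section~\ref{sec:main}, this yields $R<1.4775$, which already improves \eqref{eq:known} without any numerical integration.
\end{remark}

We next state two lemmas, whose proofs are given in Sections~\ref{subsec:entropy} and~\ref{subsec:local}. The first makes a second use of the unique-sum property. We adopt the convention that a term $0\ln(\cdot)$ is $0$.

\begin{lemma}\label{lem:entropy}
Suppose that $f=f_{\br}$ and $g=g_{\bs}$ are positive on $\Omega$. Let $\bX$ and $\bY$ be independent random vectors with positive distributions on $\Omega$. For $1\leq i\leq n$, put
\begin{alignat*}{3}
\Theta_i&\triangleq\artanh\E[X_i|\bX_{-i}],&\qquad u_i&\triangleq\E\frac{f(\bX^{(i)})}{f(\bX)},&\qquad k_i&\triangleq r_iu_i,\\
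\Theta_i'&\triangleq\artanh\E[Y_i|\bY_{-i}],&\qquad v_i&\triangleq\E\frac{g(\bY^{(i)})}{g(\bY)},&\qquad l_i&\triangleq s_iv_i,
\end{alignat*}
and
\begin{align*}
E_i\triangleq k_i(1-\ln u_i)+l_i(1-\ln v_i)+\frac{k_i}2\ln\frac{2k_i}{k_i+l_i}+\frac{l_i}2\ln\frac{2l_i}{k_i+l_i}.
\end{align*}
Then
\begin{align*}
\E\ln f(\bX)+\E\ln g(\bY)+\sum_{i=1}^n\E\Delta(\Theta_i,\Theta_i')\leq\sum_{i=1}^nE_i.
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:local}
Let $3/4<\alpha<1$ and $N\triangleq8\alpha/(4\alpha-3)$. Let $\Theta$ and $\Theta'$ be independent real random variables taking finitely many values, and put $u\triangleq\E\varphi_\alpha(\Theta)$ and $v\triangleq\E\varphi_\alpha(\Theta')$. If
\begin{align}
u^N+v^N\leq2e^{Np/\alpha},\label{eq:threshold}
\end{align}
then $\E\Delta(\Theta,\Theta')\geq\delta\big(\vartheta(\alpha)\big)$.
\end{lemma}

With these two lemmas, we show that a suitable smoothing gains more in the $\ell^{3/4}$ quasi-norms than it costs in Lemma~\ref{lem:count}.

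\begin{proposition}\label{prop:gain}
There exist $\br,\bs\in[0,\infty)^n$ such that
\begin{align*}
\frac34\bigg[\ln\|f_{\br}\|_{3/4}+\ln\|g_{\bs}\|_{3/4}-\frac{11}8\sum_{i=1}^n(r_i+s_i)\bigg]\geq\ln\big(|\mbX||\mbY|\big)+n\int_{3/4}^1\delta\big(\vartheta(\alpha)\big)\,d\alpha.
\end{align*}
\end{proposition}

\begin{proof}
For $3/4\leq\alpha\leq1$, let $q\triangleq8\alpha/(4\alpha+3)\geq1$. For $\alpha>3/4$, this is the exponent conjugate to $N$. Define
\begin{align*}
P_\alpha(r,s)&\triangleq2e^{p/\alpha}\Big(\frac{r^q+s^q}2\Big)^{1/q},\\
F(\alpha,\br,\bs)&\triangleq\ln\sum_{\bx}f_{\br}(\bx)^\alpha+\ln\sum_{\by}g_{\bs}(\by)^\alpha-\alpha\sum_{i=1}^nP_\alpha(r_i,s_i),\\
W(\alpha)&\triangleq\sup_{\br,\bs\in[0,\infty)^n}F(\alpha,\br,\bs).
\end{align*}
Since $P_{3/4}(r,s)=\frac{11}8(r+s)$, the left-hand side in the proposition is $F(3/4,\br,\bs)$. For $(r,s)\neq(0,0)$, put $w\triangleq r^q/(r^q+s^q)$ and $\kappa\triangleq w\ln(2w)+(1-w)\ln(2(1-w))$. The derivative of $\frac1q\ln\frac{r^q+s^q}2$ with respect to $1/q$ is $-\kappa$, and $\frac1q=\frac12+\frac3{8\alpha}$. Thus
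\begin{align}
\frac\partial{\partial\alpha}\big[\alpha P_\alpha(r,s)\big]=P_\alpha(r,s)\Big(1-\frac p\alpha+\frac{3\kappa}{8\alpha}\Big).\label{eq:penalty-derivative}
\end{align}

\medskip
\noindent\textbf{Step 1: $W$ is attained and is Lipschitz.}
We have $f_{\br}\leq e^{\sum_ir_i}$, $g_{\bs}\leq e^{\sum_is_i}$ and $P_\alpha(r,s)\geq(1+p/\alpha)(r+s)$. Hence
\begin{align*}
F(\alpha,\br,\bs)\leq2n\ln2-p\sum_i(r_i+s_i),
\qquad\text{while}\qquad
F(\alpha,\boldsymbol0,\boldsymbol0)=\ln\big(|\mbX||\mbY|\big)\geq0.
\end{align*}
So the supremum is attained in a compact set that does not depend on $\alpha$. On this set, $\partial F/\partial\alpha$ is bounded. This follows from \eqref{eq:penalty-derivative}, from $\sum_{\bx}f_{\br}(\bx)^\alpha\geq1$ and the boundedness of $f_{\br}^\alpha\ln f_{\br}$, and from the same facts for $g_{\bs}$. Therefore $W$ is Lipschitz on $[3/4,1]$.

\medskip
\noindent\textbf{Step 2: Optimality conditions.}
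Fix $3/4<\alpha<1$ and a maximizer $(\br,\bs)$, and write $f=f_{\br}$ and $g=g_{\bs}$. Suppose that $f(\bx)=0<f(\bx^{(i)})$ for some $\bx$ and $i$. By \eqref{eq:series}, increasing $r_i$ by $h$ increases $\sum f^\alpha$ by at least $(hf(\bx^{(i)}))^\alpha$, while the penalty changes by $O(h)$. For small $h$, this contradicts maximality. Hence $f$ is positive on $\Omega$, and so is $g$.

Let $\bX$ and $\bY$ be independent, with distributions proportional to $f^\alpha$ and $g^\alpha$, and use the notation of Lemma~\ref{lem:entropy}. We have $f(\bX^{(i)})/f(\bX)=e^{-2\Theta_iX_i/\alpha}$ and $\Pr(X_i=\pm1|\bX_{-i})=e^{\pm\Theta_i}/(2\cosh\Theta_i)$, and similarly for $\bY$. It follows that
\begin{align*}
u_i=\E\varphi_\alpha(\Theta_i)\qquad\text{and}\qquad v_i=\E\varphi_\alpha(\Theta_i').
\end{align*}
By \eqref{eq:series}, the derivative of $\ln\sum f^\alpha$ in $r_i$ is $\alpha u_i$, and that of $\ln\sum g^\alpha$ in $s_i$ is $\alpha v_i$. The function $P_\alpha$ is subadditive and homogeneous of degree one. Perturbing $(r_i,s_i)$ in a nonnegative direction $(h,h')$, and rescaling $(r_i,s_i)$, we obtain respectively
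\begin{align*}
u_ih+v_ih'\leq P_\alpha(h,h')\quad\text{for all }h,h'\geq0,
\qquad\text{and}\qquad
u_ir_i+v_is_i=P_\alpha(r_i,s_i).
\end{align*}
By the duality of $\ell^q$ and $\ell^N$, the first relation says that $(u_i,v_i)$ satisfies \eqref{eq:threshold}. Lemma~\ref{lem:local} then gives
\begin{align}
\E\Delta(\Theta_i,\Theta_i')\geq\delta\big(\vartheta(\alpha)\big).\label{eq:local-used}
\end{align}
If $(r_i,s_i)\neq(0,0)$, the second relation forces equality both in \eqref{eq:threshold} and in H\"older's inequality. With $w$, $\kappa$ and $P_\alpha$ evaluated at $(r_i,s_i)$, this means that
\begin{align*}
u_i^N=2w\,e^{Np/\alpha},\qquad v_i^N=2(1-w)e^{Np/\alpha},\qquad k_i=wP_\alpha,\qquad l_i=(1-w)P_\alpha.
\end{align*}
Since $\frac12-\frac1N=\frac3{8\alpha}$, comparison with \eqref{eq:penalty-derivative} shows that
\begin{align}
E_i=P_\alpha\cdot\Big(1-\frac p\alpha-\frac\kappa N+\frac\kappa2\Big)=\frac\partial{\partial\alpha}\big[\alpha P_\alpha(r_i,s_i)\big].\label{eq:match}
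\end{align}
If $(r_i,s_i)=(0,0)$, the two outer expressions in \eqref{eq:match} are both zero.

\medskip
\noindent\textbf{Step 3: Integration.}
By \eqref{eq:match}, Lemma~\ref{lem:entropy} and \eqref{eq:local-used}, at the maximizer we have
\begin{align*}
\frac{\partial F}{\partial\alpha}(\alpha,\br,\bs)=\E\ln f(\bX)+\E\ln g(\bY)-\sum_{i=1}^nE_i\leq-n\,\delta\big(\vartheta(\alpha)\big).
\end{align*}
The function $W-F(\cdot,\br,\bs)$ is nonnegative and vanishes at $\alpha$. Hence $W'(\alpha)\leq-n\,\delta(\vartheta(\alpha))$ wherever $W$ is differentiable. Since $W$ is Lipschitz and $W(1)\geq\ln(|\mbX||\mbY|)$, integrating over $[3/4,1]$ shows that $W(3/4)$ is at least the right-hand side in the proposition. A maximizer for $\alpha=3/4$ therefore has the required property.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:entropy}}\label{subsec:entropy}

The idea is to trace $\bX$ and $\bY$ back to elements of $\mbX$ and $\mbY$, and to observe that little more than the numbers of flips is needed to recover everything from $\bX+\bY$, or from $\bX-\bY$.

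\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Given $\bX=\bx$, choose a term $(\bA,\bK)$ of the series \eqref{eq:series} for $f(\bx)$, with probability proportional to its value. Independently, choose a term $(\bB,\bL)$ of the series for $g(\bY)$. The tuple $T\triangleq(\bA,\bK,\bB,\bL)$ determines $(\bX,\bY)$. By \eqref{eq:series}, we have $\E[K_i|\bX]=r_if(\bX^{(i)})/f(\bX)$. Thus $\E K_i=k_i$, and likewise $\E L_i=l_i$. With the finite quantity $S\triangleq\sum_i\E\ln(K_i!\,L_i!)$, it follows that
\begin{align}
H(T|\bX,\bY)=\E\ln f(\bX)+\E\ln g(\bY)-\sum_{i=1}^n(k_i\ln r_i+l_i\ln s_i)+S.\label{eq:HT}
\end{align}
We now bound $\overline H\triangleq\frac12\sum_{\varepsilon=\pm1}H(T|\bX+\varepsilon\bY)$ from both sides.

\medskip
\noindent\textbf{Lower bound.}
We have $H(T|\bX+\varepsilon\bY)=H(\bX|\bX+\varepsilon\bY)+H(T|\bX,\bY)$. By the chain rule, and since conditioning reduces entropy,
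\begin{align*}
H(\bX|\bX+\varepsilon\bY)\geq\sum_{i=1}^nH(X_i|X_i+\varepsilon Y_i,\bX_{-i},\bY_{-i}).
\end{align*}
For independent $\pm1$-valued $\xi,\zeta$ with means $m,m'$,
\begin{align*}
H(\xi|\xi+\zeta)+H(\xi|\xi-\zeta)=H(\xi|\xi\zeta)=\eta(m)+\eta(m')-\eta(mm').
\end{align*}
Given $(\bX_{-i},\bY_{-i})$, the components $X_i$ and $Y_i$ are independent, with means $\tanh\Theta_i$ and $\tanh\Theta_i'$. Therefore
\begin{align}
\overline H\geq H(T|\bX,\bY)+\sum_{i=1}^n\E\Delta(\Theta_i,\Theta_i').\label{eq:H-lower}
\end{align}

\medskip
\noindent\textbf{Upper bound.}
Fix $\varepsilon$ and a value $\bz$ of $\bX+\varepsilon\bY$. Let $o_i\in\{0,1\}$ be the parity of $K_i+L_i$. At coordinate $i$, we record
\begin{itemize}
\item the ordered pair $(K_i,L_i)$, if $o_i=0$;
\item the ordered pair $(K_i,L_i)$ together with $X_i$, if $o_i=1$ and $z_i=0$;
\item only the unordered pair $\{K_i,L_i\}$, if $o_i=1$ and $z_i\neq0$.
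\end{itemize}
In these three cases, $A_i+\varepsilon B_i$ equals $(-1)^{K_i}z_i$, $2(-1)^{K_i}X_i$ and $0$, respectively. So $\bz$ and the records determine $\bA+\varepsilon\bB$, and hence $(\bA,\bB)$ by \eqref{eq:injective}. In the third case, $X_i=z_i/2$ and $A_i$ then reveal the parity of $K_i$, which orders the pair. Thus $\bz$ and the records determine $T$.

Let $\Pi_k$ be the Poisson distribution with mean $k$, and put $c_i\triangleq(k_i+l_i)/2$. For fixed $z_i$, the weights
\begin{align*}
Q_i^\varepsilon\triangleq\begin{cases}
2^{-o_i}\,\Pi_{k_i}(K_i)\,\Pi_{l_i}(L_i)&\text{if }z_i=0,\\[1mm]
2^{o_i}\,\Pi_{c_i}(K_i)\,\Pi_{c_i}(L_i)&\text{if }z_i\neq0
\end{cases}
\end{align*}
form a probability distribution on the possible records at coordinate $i$. Since entropy is at most cross-entropy, $H(T|\bX+\varepsilon\bY)\leq-\sum_i\E\ln Q_i^\varepsilon$. Exactly one of $X_i+Y_i$ and $X_i-Y_i$ is zero, so the powers of $2$ cancel when we average over $\varepsilon$. This gives
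\begin{align}
\overline H\leq\sum_{i=1}^n\Big[k_i+l_i-\frac{k_i}2\ln(k_ic_i)-\frac{l_i}2\ln(l_ic_i)\Big]+S.\label{eq:H-upper}
\end{align}
Combining \eqref{eq:HT}, \eqref{eq:H-lower} and \eqref{eq:H-upper}, and substituting $r_i=k_i/u_i$ and $s_i=l_i/v_i$, we obtain the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:local}}\label{subsec:local}

In this subsection, we fix $3/4<\alpha<1$ and write
\begin{align*}
\varphi\triangleq\varphi_\alpha,\qquad
\gamma\triangleq\frac2\alpha-1\in\Big(1,\frac53\Big),\qquad
N^*\triangleq\frac{16-7\alpha}{16(1-\alpha)}=1+\frac9{8(\gamma-1)},\qquad
j(\theta)\triangleq\theta\tanh\theta.
\end{align*}
The functions $\varphi$ and $\Delta$ are even in each argument, so we only consider $\theta,\theta'\geq0$. With $m=\tanh\theta$ and $m'=\tanh\theta'$, we have
\begin{align}
-2\frac{\partial\Delta}{\partial m}=\artanh m-m'\artanh(mm')=\sum_{k\geq1}\frac{1-m'^{2k}}{2k-1}\,m^{2k-1}\geq0.\label{eq:dDelta}
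\end{align}
In particular, $\Delta$ is nonincreasing in each argument. We need three further properties.

\begin{lemma}\label{lem:convex-phi}
For fixed $\theta'$, the quantity $\Delta(\theta,\theta')$ is a convex function of $\varphi(\theta)$.
\end{lemma}

\begin{proof}
Since $j=m\artanh m$, we have $dj/dm=\sum_{k\geq1}\frac{2k}{2k-1}m^{2k-1}$. By \eqref{eq:dDelta}, $-2\,\partial\Delta/\partial j$ is the average of the decreasing sequence $(1-m'^{2k})/(2k)$ with weights proportional to $\frac{2k}{2k-1}m^{2k-1}$. The derivative of this average in $\ln m$ is the covariance of that sequence with $2k-1$, which is nonpositive. Hence $\Delta$ is a convex nonincreasing function of $j$.

Next, $dj/d(\theta^2)=\frac12(\theta^{-1}\tanh\theta+\sech^2\theta)$ is positive and decreasing, so $\theta^2$ is an increasing convex function of $j$. Moreover,
\begin{align*}
\varphi(\theta)=\cosh\big((\gamma-1)\theta\big)+j(\theta)\cdot\frac{\sinh((\gamma-1)\theta)}\theta
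\end{align*}
is a power series in $\theta^2$ and $j$ with nonnegative coefficients. Products of nonnegative increasing convex functions are convex, so $\varphi$ is increasing and convex in $j$. Thus $j$ is a concave function of $\varphi$, and the claim follows by composition.
\end{proof}

\begin{lemma}\label{lem:convex-cosh}
The quantity $\varphi(\theta)^{N^*}$ is an increasing convex function of $\cosh\theta$.
\end{lemma}

\begin{proof}
For $\theta>0$, put $G\triangleq(\gamma\tanh\gamma\theta-m)/(\gamma-1)>0$. Then $(\ln\varphi)'=(\gamma-1)G$ and $G'=\gamma+1-2mG-(\gamma-1)G^2$. We must show that $G\varphi^{N^*}/\sinh\theta$ is nondecreasing. Its logarithmic derivative, multiplied by $G$, equals
\begin{align}
G'+N^*(\gamma-1)G^2-\frac Gm=\frac98G^2-\Big(2m+\frac1m\Big)G+\gamma+1.\label{eq:quadratic}
\end{align}

\medskip
\noindent\textbf{Case 1:} $m\geq1/2$. Here $2m+1/m\leq3$, so \eqref{eq:quadratic} is at least $\frac98G^2-3G+2=\frac18(3G-4)^2\geq0$.

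\medskip
\noindent\textbf{Case 2:} $m<1/2$. Since $\tanh\gamma\theta\leq\gamma m$, we have $G/m\leq\gamma+1$. It therefore suffices to show that $G\geq\frac{16}9m$. Now $G$ is the average of $j'(b\theta)$ over $b\in[1,\gamma]$. We have $\gamma\theta<\frac56\ln3<1$, and $j''(y)=2(1-y\tanh y)\sech^2y>0$ on $[0,1]$. Hence
\begin{align*}
G\geq j'(\theta)=m\Big(1+\frac{2\theta}{\sinh2\theta}\Big)\geq m\Big(1+\frac34\ln3\Big)>\frac{16}9m.
\end{align*}
So \eqref{eq:quadratic} is nonnegative in both cases.
\end{proof}

\begin{lemma}\label{lem:schur}
If $\cosh\theta+\cosh\theta'=2\cosh\bar\theta$, then $\Delta(\theta,\theta')\geq\delta(\bar\theta)$.
\end{lemma}

\begin{proof}
Let $\theta\geq\theta'>0$, and put $x\triangleq m^2$, $y\triangleq m'^2$ and $w\triangleq xy$. Define
\begin{align*}
\Phi(z)\triangleq\sqrt{1-z}\int_0^1\frac{d\tau}{(1-z\tau^2)(1-w\tau^2)},\qquad w\leq z<1.
\end{align*}
Inserting $\artanh m=m\int_0^1(1-m^2\tau^2)^{-1}d\tau$, and the same formula for $mm'$, into \eqref{eq:dDelta}, we get
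\begin{align*}
-2\frac{\partial\Delta}{\partial\cosh\theta}=(1-x)(1-y)\Phi(x),
\qquad
-2\frac{\partial\Delta}{\partial\cosh\theta'}=(1-x)(1-y)\Phi(y).
\end{align*}
We claim that $\Phi$ is nonincreasing. Indeed,
\begin{align*}
-2\sqrt{1-z}\;\Phi'(z)=\int_0^1\frac{1-(2-z)\tau^2}{(1-z\tau^2)^2(1-w\tau^2)}\,d\tau=\int_0^1U'(\tau)\,\omega(\tau)\,d\tau,
\end{align*}
where
\begin{align*}
U(\tau)\triangleq\frac{\tau^2(1-\tau^2)}{(1-z\tau^2)^2}\geq0
\qquad\text{and}\qquad
\omega(\tau)\triangleq\frac{1-z\tau^2}{2\tau(1-w\tau^2)}.
\end{align*}
The function $\omega$ is decreasing because $z\geq w$, and $U\omega$ vanishes at both endpoints. Integration by parts shows that the integral is nonnegative, which proves the claim.

Since $x\geq y\geq w$, we have $\Phi(x)\leq\Phi(y)$. Hence $\Delta$ does not decrease when $\cosh\theta$ and $\cosh\theta'$ move apart with their sum fixed. The case $\theta'=0$ follows by continuity.
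\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Choose $\theta,\theta'\geq0$ with $\varphi(\theta)=u$ and $\varphi(\theta')=v$. By independence, Lemma~\ref{lem:convex-phi} and Jensen's inequality in each variable, $\E\Delta(\Theta,\Theta')\geq\Delta(\theta,\theta')$. With $\bar\theta\geq0$ as in Lemma~\ref{lem:schur}, we thus have $\E\Delta(\Theta,\Theta')\geq\delta(\bar\theta)$. Furthermore,
\begin{align*}
\varphi(\bar\theta)\leq\Big(\frac{u^{N^*}+v^{N^*}}2\Big)^{1/N^*}\leq2^{\max\{0,\,1/N-1/N^*\}}\Big(\frac{u^N+v^N}2\Big)^{1/N}\leq e^{\Lambda(\alpha)}.
\end{align*}
Here the first inequality is Lemma~\ref{lem:convex-cosh}. The second is the monotonicity of power means if $N^*\leq N$, and that of $\ell^N$ norms otherwise. The third follows from \eqref{eq:threshold} and \eqref{eq:phi}. Hence $\bar\theta\leq\vartheta(\alpha)$, and the lemma follows because $\delta$ is nonincreasing.
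\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $(\mbX,\mbY)$ be an $n$-dimensional unique-sum pair with $|\mbX||\mbY|=M(n)$, and take $\br,\bs$ as in Proposition~\ref{prop:gain}. By Proposition~\ref{prop:correlation} and Lemma~\ref{lem:count},
\begin{align*}
\ln\|f_{\br}\|_{3/4}+\ln\|g_{\bs}\|_{3/4}-\frac{11}8\sum_{i=1}^n(r_i+s_i)\leq n(C_1+C_2).
\end{align*}
Together with Proposition~\ref{prop:gain}, this gives $\frac1n\log M(n)\leq R^*$.

It remains to estimate $R^*$. With $y=t^2w$, the derivative of the expression maximized in \eqref{eq:C1} has the sign of $19-386y-81y^2$. The maximum is therefore attained at $y=(\sqrt{38788}-193)/81$, and we find
\begin{align*}
C_1=0.471617\ldots,\qquad C_2=0.896869\ldots,\qquad\tfrac34(C_1+C_2)<1.02637.
\end{align*}
The integral is handled by the following lemma, which is proved in Section~\ref{subsec:integral}.

\begin{lemma}\label{lem:integral}
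We have $\int_{3/4}^1\delta\big(\vartheta(\alpha)\big)\,d\alpha>0.02132$.
\end{lemma}

Consequently, $R^*\ln2<1.00505$, whereas $1.45\ln2=1.005063\ldots$\,. Hence $R^*<1.45$, and the proof of Theorem~\ref{thm:main} is complete.

\subsection{Proof of Lemma~\ref{lem:integral}}\label{subsec:integral}

Two convexity properties reduce the estimate to finitely many evaluations.

\begin{lemma}\label{lem:convexity}
The function $\delta$ is convex on $[2/3,\infty)$. The function $\vartheta$ is convex on $[3/4,1)$, and its values exceed $2/3$.
\end{lemma}

\begin{proof}
Let $m=\tanh\theta$ and $\rho\triangleq\theta-m\artanh(m^2)$. By \eqref{eq:dDelta}, $\delta'=-(1-m^2)\rho$, and so
\begin{align*}
\delta''=(1-m^2)(2m\rho-\rho'),\qquad\rho'=(1-m^2)\Big(\frac1{1+m^2}-\artanh(m^2)\Big).
\end{align*}
We have $\rho\geq\theta-\artanh(m^2)=\theta-\frac12\ln\cosh2\theta$, which is increasing, and both factors of $\rho'$ are decreasing. Evaluating at $\theta=2/3$ shows that $2m\rho>0.36$ and $\rho'<0.26$ for all $\theta\geq2/3$. This proves the first statement.

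For the second statement, we use the variable $\lambda\triangleq1/\alpha-1\in(0,1/3]$ and write $\gamma=1+2\lambda$. Then
\begin{align*}
\Lambda=p(1+\lambda)+\ln2\cdot\max\Big\{0,~\frac{1-3\lambda}8-\frac{16\lambda}{16\lambda+9}\Big\}.
\end{align*}
This is a convex function of $\lambda$, smooth except at one point. It satisfies $\Lambda'\leq p$, with equality for $\lambda\geq1/15$. The function $\ln\varphi_\alpha(2/3)$ is convex in $\lambda$, and it is less than $p(1+\lambda)$ at $\lambda=0$ and at $\lambda=1/3$, since $\varphi_{3/4}(2/3)=1.368\ldots<11/8$. Hence $\vartheta>2/3$.

Put $y\triangleq\gamma\vartheta$, $T_0\triangleq\tanh\vartheta$ and $T_1\triangleq\tanh y$. Differentiating $\ln\cosh y-\ln\cosh\vartheta=\Lambda$ with respect to $\lambda$ gives
\begin{align*}
\vartheta'=-\frac{2\vartheta T_1-\Lambda'}{\gamma T_1-T_0},\qquad y'=-\frac{2\vartheta T_0-\gamma\Lambda'}{\gamma T_1-T_0}.
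\end{align*}
Both are negative, because $2\vartheta T_0>0.77>\frac53p$. If $\Lambda'\geq0$, then $|y'|\leq|\vartheta'|$. If $\Lambda'<0$, then $|y'|\leq\gamma|\vartheta'|$ and $\gamma<17/15<e^p$. As $\cosh y/\cosh\vartheta=e^\Lambda\geq e^p$, in both cases $|y'|\sech y\leq|\vartheta'|\sech\vartheta$. A second differentiation, with $y''=4\vartheta'+\gamma\vartheta''$, now yields
\begin{align*}
(\gamma T_1-T_0)\vartheta''=\Lambda''+\vartheta'^2\sech^2\vartheta-y'^2\sech^2y+4T_1|\vartheta'|\geq4T_1|\vartheta'|.
\end{align*}
Thus $\vartheta''\geq4|\vartheta'|/\gamma\geq2|\vartheta'|/(1+\lambda)$, and so
\begin{align*}
\frac{d^2\vartheta}{d\alpha^2}=(1+\lambda)^4\vartheta''+2(1+\lambda)^3\vartheta'\geq0.
\end{align*}
At the exceptional point, $\Lambda'$ jumps upward, and hence so does $\vartheta'$. Therefore $\vartheta$ is convex in $\alpha$ on the whole interval.
\end{proof}

\begin{table}[ht]
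\centering
\begin{tabular}{r|lll||r|lll}
$k$&$\alpha_k$&$\theta_k$&$d_k$&$k$&$\alpha_k$&$\theta_k$&$d_k$\\\hline
0&0.75000&0.674&--&12&0.88606&1.2&0.07907\\
1&0.76284&0.70&0.18880&13&0.89726&1.3&0.06586\\
2&0.77606&0.73&0.18048&14&0.90644&1.4&0.05359\\
3&0.78811&0.76&0.17177&15&0.91409&1.5&0.04351\\
4&0.80257&0.80&0.16190&16&0.92053&1.6&0.03528\\
5&0.81542&0.84&0.15104&17&0.92604&1.7&0.02858\\
6&0.82688&0.88&0.14066&18&0.93078&1.8&0.02315\\
7&0.83714&0.92&0.13079&19&0.93856&2.0&0.01689\\
8&0.84636&0.96&0.12143&20&0.94365&2.2&0.01111\\
9&0.85467&1.00&0.11258&21&0.94929&2.5&0.00661\\
10&0.86567&1.06&0.10226&22&0.95638&3.0&0.00290\\
11&0.87521&1.12&0.09092&23&0.96164&3.5&0.00105
\end{tabular}
\caption{Nodes for Lemma~\ref{lem:integral}. The entries $\alpha_k$ and $d_k$ have been rounded downward.}\label{tab:nodes}
\end{table}

\begin{proof}[Proof of Lemma~\ref{lem:integral}]
The entries of Table~\ref{tab:nodes} satisfy
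\begin{align*}
\ln\varphi_{\alpha_k}(\theta_k)\geq\Lambda(\alpha_k)\quad(0\leq k\leq23),
\qquad
\delta\Big(\frac{\theta_{k-1}+\theta_k}2\Big)\geq d_k\quad(1\leq k\leq23).
\end{align*}
These inequalities are checked by substitution into \eqref{eq:phi} and into the closed form
\begin{align*}
\delta(\theta)=\frac{z\ln2+2\theta z^2+\frac12(1+z^2)\ln(1+z^2)}{(1+z)^2},\qquad z=e^{-2\theta}.
\end{align*}
The first family says that $\vartheta(\alpha_k)\leq\theta_k$. By Lemma~\ref{lem:convexity}, the mean of $\vartheta$ over $[\alpha_{k-1},\alpha_k]$ is then at most $(\theta_{k-1}+\theta_k)/2$. Since $\delta$ is convex and nonincreasing on the range of $\vartheta$, Jensen's inequality shows that the mean of $\delta\circ\vartheta$ over this interval is at least $d_k$. As $\delta\geq0$, we conclude that
\begin{align*}
\int_{3/4}^1\delta\big(\vartheta(\alpha)\big)\,d\alpha\geq\sum_{k=1}^{23}(\alpha_k-\alpha_{k-1})\,d_k=0.021329\ldots>0.02132,
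\end{align*}
as claimed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Lindstrom1969}
B.~Lindstr\"om, ``Determination of two vectors from the sum,'' \emph{J. Combin. Theory}, vol.~6, pp.~402--407, 1969.

\bibitem{UrbankeLi1998}
R.~Urbanke and Q.~Li, ``The zero-error capacity region of the 2-user synchronous BAC is strictly smaller than its Shannon capacity region,'' in \emph{Proc. IEEE Information Theory Workshop}, 1998.

\bibitem{OrdentlichShayevitz2016}
O.~Ordentlich and O.~Shayevitz, ``An upper bound on the sizes of multiset-union-free families,'' \emph{SIAM J. Discrete Math.}, vol.~30, pp.~1032--1045, 2016.

\bibitem{AustrinEtAl2018}
P.~Austrin, P.~Kaski, M.~Koivisto, and J.~Nederlof, ``Sharper upper bounds for unbalanced uniquely decodable code pairs,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, pp.~1368--1373, 2018.

\bibitem{YuAnantharamChen2024}
L.~Yu, V.~Anantharam, and J.~Chen, ``Graphs of joint types, noninteractive simulation, and stronger hypercontractivity,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, pp.~2287--2308, 2024.

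\bibitem{Zhang2026}
R.~Zhang, ``Improved upper bound for Lindstr\"om's unique-sum problem,'' arXiv:2608.05762, 2026.

\bibitem{Yu2026}
L.~Yu, ``A continuous projection converse and a weighted construction for uniquely decodable code pairs,'' arXiv:2609.33625, 2026.

\bibitem{MattasOstergard2005}
M.~Mattas and P.~R.~J. \"Osterg{\aa}rd, ``A new bound for the zero-error capacity region of the two-user binary adder channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, pp.~3289--3291, 2005.

\bibitem{BaloghEtAl2025}
J.~Balogh, T.~Nguyen, P.~R.~J. \"Osterg{\aa}rd, E.~P. White, and M.~Wigal, ``Improving uniquely decodable codes in binary adder channels,'' arXiv:2312.11723.

\bibitem{vanTilborg1978}
H.~van Tilborg, ``An upper bound for codes in a two-access binary erasure channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, pp.~112--116, 1978.

\bibitem{Sha2026}
Z.~Sha, ``A two-way transport bound for recovering pairs and the AND-OR interference channel,'' arXiv:2612.38972, 2026.

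\bibitem{CFM2024}
T.~A. Courtade, M.~Fathi, and D.~Mikulincer, ``Stochastic proof of the sharp symmetrized Talagrand inequality,'' arXiv:2407.09465, 2024.

\bibitem{NakamuraTsuji2024}
S.~Nakamura and H.~Tsuji, ``The functional volume product under heat flow,'' arXiv:2401.00427.

\bibitem{Gross1975}
L.~Gross, ``Logarithmic Sobolev inequalities,'' \emph{Amer. J. Math.}, vol.~97, pp.~1061--1083, 1975.

\bibitem{VerduWeissman2008}
S.~Verd\'u and T.~Weissman, ``The information lost in erasures,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, pp.~5030--5058, 2008.

\bibitem{Courtade2016}
T.~A. Courtade, ``Strengthening the entropy power inequality,'' arXiv:1602.03033, 2016.

\end{thebibliography}

\end{document}
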